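\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=6.5in,textheight=9in,centering]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\bbQ{{\mathbb Q}}\def\bbZ{{\mathbb Z}}\def\bbK{{\mathbb K}}
\def\calR{{\mathcal R}}
\def\ip{{i^+}}\def\jp{{j^+}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title{The Perturbed-Alexander Formulas Compute the Two-Loop Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The perturbed-Alexander invariant $\rho_1$ of Bar-Natan and van der Veen is a sum over the crossings of a knot diagram, made from the inverse of an Alexander matrix. Its refinement $\theta$ is a double sum of the same kind. We prove their conjecture that $\theta$ is the two-loop polynomial of the Kontsevich integral. It follows that $\theta$ has hexagonal symmetry and that the two-loop polynomial has integer coefficients. We also show that a second summation cannot be avoided: every knot invariant given by a single sum is determined by $\rho_1$ and the Alexander polynomial.
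\end{abstract}

\maketitle
\tableofcontents

\section{The Formulas}\label{sec:Formulas}

Bar-Natan and van der Veen proved in~\cite{BV1} that a short formula defines a knot invariant $\rho_1$. In~\cite{BV2} they proved the same for a longer formula $\theta$, and conjectured that it computes the whole two-loop part of the Kontsevich integral. Both the formulas and our results can be stated at once, so we begin with them. Section~\ref{sec:Power} lists some consequences, Section~\ref{sec:Proofs} contains the proofs, and Section~\ref{sec:Context} discusses earlier work and what remains open.

Let $D$ be an upright diagram of a long knot $K$: both ends, and both strands at every crossing, point up. Each edge $k$ has a rotation number $\varphi_k$ and, unless it is the last, a successor $k^+$. A crossing is a triple $c=(s,i,j)$ consisting of its sign, its incoming upper edge and its incoming lower edge. Put
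\[ A=I-\sum_c\left(T^sE_{i,\ip}+(1-T^s)E_{i,\jp}+E_{j,\jp}\right),\qquad G=(g_{\alpha\beta})=A^{-1}. \]
Up to a power of $T$, $\det A$ is the normalized Alexander polynomial $\Delta$. The invariant of~\cite{BV1} is given by
\[ \frac{\rho_1}{\Delta^2}=\sum_c s\left(g_{ji}(g_{\jp,j}+g_{j,\jp}-g_{ij})-g_{ii}(g_{j,\jp}-1)-\tfrac12\right)-\sum_k\varphi_k\left(g_{kk}-\tfrac12\right). \]

Now take variables $T_1,T_2$ and set $T_3=T_1T_2$. A subscript $\nu\in\{1,2,3\}$ will always indicate the substitution $T\to T_\nu$. Following~\cite{BV2}, let
\begin{align*}
F_1(c)&=s\big[\tfrac12-g_{3ii}+T_2^sg_{1ii}g_{2ji}-T_2^sg_{3jj}g_{2ji}-(T_2^s-1)g_{3ii}g_{2ji}+(T_3^s-1)g_{2ji}g_{3ji}\\
&\qquad\quad-g_{1ii}g_{2jj}+2g_{3ii}g_{2jj}+g_{1ii}g_{3jj}-g_{2ii}g_{3jj}\big]\\
&\quad+\frac{s(T_1^s-1)T_2^s}{T_2^s-1}\,g_{1ji}\big[g_{3jj}-g_{2jj}+T_2^sg_{2ji}\big]\\
&\quad+\frac{s(T_3^s-1)}{T_2^s-1}\,g_{3ji}\big[1-T_2^sg_{1ii}+g_{2ij}+(T_2^s-2)g_{2jj}-(T_1^s-1)(T_2^s+1)g_{1ji}\big],\\
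F_2(c_0,c_1)&=\frac{s_1(T_1^{s_0}-1)(T_3^{s_1}-1)}{T_2^{s_1}-1}\,g_{1j_1i_0}\,g_{3j_0i_1}
\big[T_2^{s_0}g_{2i_1i_0}+g_{2j_1j_0}-T_2^{s_0}g_{2j_1i_0}-g_{2i_1j_0}\big],
\end{align*}
and
\[ \theta_0=\sum_cF_1(c)+\sum_{c_0,c_1}F_2(c_0,c_1)+\sum_k\varphi_k\left(g_{3kk}-\tfrac12\right),\qquad \theta=\Delta_1\Delta_2\Delta_3\,\theta_0. \]
We take from~\cite{BV2} the theorem that $\theta$ is a knot invariant.

The other side of the conjecture comes from the logarithm of the Kontsevich integral of $K$, written in terms of connected unitrivalent graphs. By~\cite{Kr,GK} its two-loop part is a finite sum, indexed by $i$, of theta graphs whose three edges carry labels $p_{i,\nu}(e^x)/\Delta(e^x)$. Here the $p_{i,\nu}$ are Laurent polynomials and $x^m$ stands for $m$ legs. The \emph{two-loop polynomial} is
\[ P_K(t_1,t_2,t_3)=\sum_i\sum_{\epsilon=\pm1}\sum_{\pi\in S_3}\prod_{\nu=1}^3p_{i,\nu}(t_{\pi\nu}^\epsilon),\qquad t_1t_2t_3=1. \]
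This is the polynomial $\Theta_K$ of~\cite{Oh1}, with the same normalization and sign.

\begin{theorem}[``Two Loops'', proof in Section~\ref{sec:Proofs}]\label{thm:Main}
For every knot $K$,
\[ \theta(K)=P_K(T_1,T_2,T_3^{-1}). \]
\end{theorem}

Call $\sum_cF(c)+\sum_k\varphi_kF'(k)$ a \emph{single sum} if $F(c)$ is a polynomial in the $g_{\alpha\beta}$ with $\alpha,\beta\in\{i,j,\ip,\jp\}$ and $F'(k)$ is a polynomial in $g_{kk}$. The degrees are unrestricted, and the entries of $G$ may be evaluated at any monomials in any finite set of variables. The coefficients are fixed rational functions of these variables, and those of $F$ may depend on $s$. For example, $\rho_1/\Delta^2$ is a single sum.

\begin{theorem}[``Single Sums'', proof in Section~\ref{ssec:End}]\label{thm:Single}
Every single sum that is a knot invariant is determined by the pair $(\Delta,\rho_1)$. More precisely, once the denominators of its coefficients are cleared, each of its Taylor coefficients at $1$ is a fixed linear combination of Taylor coefficients of $\log\Delta$ and of $\rho_1/\Delta^2$.
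\end{theorem}

\section{Consequences and Power}\label{sec:Power}

Theorem~\ref{thm:Main} carries information in both directions. First, $\theta$ inherits what is known about $P_K$.

\begin{corollary}\label{cor:theta}
Let $K$ be a knot of genus $g$.
\begin{enumerate}
\item $\theta$ is unchanged by permuting $T_1,T_2,T_3^{-1}$ and by inverting all three. That is, it has hexagonal symmetry.
\item $\theta$ is unchanged by reversing $K$, and it changes sign under mirror reflection.
\item $\deg_{T_1}\theta\leq 2g$.
\item $\rho_1(T)=-P_K(T,T^{-1},1)$. Thus $\rho_1$ is palindromic and divisible by $(T-1)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is built into the definition of $P_K$. By (1), only graphs with an even number of legs occur in the two-loop part. These have odd degree, which gives (2). Part (3) is Ohtsuki's genus bound for $P_K$~\cite{Oh2}. For (4) use Murugesan's identity $\rho_1(T)=-\theta|_{T_1=1,\,T_2=T}$~\cite{Mu} and $P_K(1,1,1)=0$.
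\end{proof}

Second, $P_K$ inherits an elementary formula. It can be computed from an $n$-crossing diagram by one matrix inversion and $O(n^2)$ further ring operations, and the tables and large examples of~\cite{BV2} are values of $P_K$. The formula also gives the integrality suggested by Rozansky (see~\cite{Ro} and~\cite[Remark~2.2]{Oh1}).

\begin{corollary}
The two-loop polynomial of every knot in $S^3$ has integer coefficients.
\end{corollary}

\begin{proof}
Each $\Delta g_{\alpha\beta}$ lies in $\bbZ[T^{\pm1}]$, and $\theta_0$ has degree at most $1$ in the entries of each $G_\nu$. The halves in $\theta_0$ add up to $(\sum_cs-\sum_k\varphi_k)/2$, which is an integer because both sums have the parity of the number of crossings. So $(T_2-1)\theta$ has integer coefficients. As $\theta=P_K$ is a Laurent polynomial and $T_2-1$ is monic, so does $\theta$.
\end{proof}

Finally, $\theta$ separates knots that $(\Delta,\rho_1)$ does not~\cite{BV2}. By Theorem~\ref{thm:Single}, no single sum can replace the double sum in $\theta_0$.

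\section{Proof of Theorem~\ref{thm:Main}, the Two-Loop Theorem}\label{sec:Proofs}

Put $(t_1,t_2,t_3)=(T_1,T_2,T_3^{-1})$, $Q=P_K/\Delta_1\Delta_2\Delta_3$, and $R(T)=Q(T,T^{-1},1)$. We must show that $\theta_0=Q$. There are four steps. Up to a constant factor $\varepsilon$, the two sides respond in the same way to pairs of doubled delta moves (Section~\ref{ssec:Roads}). This forces $\theta_0-\varepsilon Q$ to be linear in $\log\Delta$ and $R$ (Section~\ref{ssec:Weights}). Rationality then leaves only finitely many unknown coefficients (Section~\ref{ssec:Finite}). These, and $\varepsilon$, are determined by long torus knots (Sections~\ref{ssec:Twist} and~\ref{ssec:End}).

\subsection{Common Elements}\label{ssec:Common}

It helps to let $G$ depend on points rather than on edges. For distinct points $x,y$ on edges $\alpha,\beta$, let $g(x,y)=g_{\alpha\beta}$, except that we subtract $1$ if $\alpha=\beta$ and $y$ precedes $x$. The equations $AG=I$ and $GA=I$, which are the $g$-rules of~\cite{BV1}, then read as follows. The function $u=g(\cdot,y)$ vanishes at the end of the knot, drops by $1$ at $y$, and at each crossing satisfies
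\begin{equation}\label{eq:u} u_i=T^su_\ip+(1-T^s)u_\jp,\qquad u_j=u_\jp. \end{equation}
The function $v=g(x,\cdot)$ vanishes at the start of the knot, rises by $1$ at $x$, and at each crossing satisfies
\begin{equation}\label{eq:v} v_\ip=T^sv_i,\qquad v_\jp=v_j+(1-T^s)v_i. \end{equation}
Both are constant elsewhere, and these conditions determine them.

\begin{lemma}\label{lem:Vassiliev}
The Taylor coefficients at $1$ of $(T_2-1)\theta_0$ are Vassiliev invariants, additive under connected sum. The same holds for any invariant single sum whose coefficients are polynomials.
\end{lemma}

\begin{proof}
We have $A=A_0-\sum_c(T^s-1)(E_{i,\ip}-E_{i,\jp})$, where $A_0=A|_{T=1}$ is unaffected by crossing changes. Expand $A^{-1}$ as a geometric series. A Taylor coefficient of degree $k$ of either invariant becomes a sum of terms, each of which depends on the over/under information at no more than $k+2$ crossings. So it is a Vassiliev invariant.

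If two diagrams are concatenated, $g$ is unchanged within each, and $g(x,y)=0$ for $x$ in the second and $y$ in the first. A term $F_2(c_0,c_1)$ with one crossing in each contains the factor $g_{1j_1i_0}g_{3j_0i_1}=0$. Additivity follows (compare~\cite{MS}).
\end{proof}

We use the basic theory of Vassiliev invariants~\cite{BN} and of claspers~\cite{Ha}, and the following four known facts. We write $L(a,b)\in\bbQ(t)$ for the equivariant linking number of two disjoint curves, each having linking number $0$ with $K$, with chosen lifts to the infinite cyclic cover. It satisfies $L(b,a)(t)=L(a,b)(t^{-1})$, and $L(a,b)(1)$ is the ordinary linking number.

\smallskip\noindent\textbf{(A)} $Q$ is additive under connected sum and changes sign under mirror reflection. If $t_\nu=e^{x_\nu}$, its part of degree $2m$ in the $x_\nu$ is a Vassiliev invariant of order $2m+1$~\cite{Oh2}.

\smallskip\noindent\textbf{(B)} Let a Seifert surface for $K$ be a disc with bands, with Seifert matrix $W$. Up to sign and transposition, the values of $L$ on meridians of the bands form the matrix $(t-1)(W^{\mathsf T}-tW)^{-1}$~\cite[Theorem~4.1]{PY}.

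\smallskip\noindent\textbf{(C)} Consider two disjoint Y-claspers whose leaves $a_1,a_2,a_3$ and $b_1,b_2,b_3$ have linking number $0$ with $K$, and lift each clasper to the cover. The alternating sum of the two-loop parts of the four surgeries is obtained by gluing the legs of two tripods in all $15$ ways, and labelling each edge by the corresponding value of $L$ (\cite{GK}, \cite[Theorem~1.1]{Mo}). Nine of the gluings are dumbbells. By IHX, a leg on the bridge of a dumbbell kills it, so a dumbbell vanishes if the label of its bridge vanishes at $t=1$. When all the dumbbells vanish, the alternating sum of $Q$ is
\begin{equation}\label{eq:Split}
\gamma\sum_{\epsilon=\pm1}\ \sum_{\pi,\pi'\in S_3}\sgn(\pi\pi')\prod_{\nu=1}^3L(a_{\pi\nu},b_{\pi'\nu})(t_\nu^\epsilon).
\end{equation}
Here $\gamma\neq0$ is a universal constant whose value we do not need.

\smallskip\noindent\textbf{(D)} For the positive $(2,N)$ torus knot, \cite[Theorem~2.1]{Oh1} gives
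\begin{equation}\label{eq:TorusQ}
Q=-\frac14\sum_{\mu\neq\nu}\left(N\coth Nx_\mu-\coth x_\mu\right)\tanh\frac{Nx_\nu}2,\qquad t_\nu=e^{x_\nu}.
\end{equation}

\subsection{Two-Way Roads and Their Interchanges}\label{ssec:Roads}

A \emph{band} in a diagram is a pair of adjacent antiparallel strands on which traffic keeps left. Choose a direction for it. Its left strand, marked $+$, runs in that direction, and its right strand, marked $-$, runs against it. A \emph{gate} $a$ is a short segment across the band, meeting the strands at $a_+$ and $a_-$. For solutions $u$ of~\eqref{eq:u} and $v$ of~\eqref{eq:v}, put
\[ e=u(a_+)-u(a_-),\qquad f=v(a_+)-v(a_-). \]

Two bands cross in a \emph{square} of four crossings. After choosing directions and rotating, a band $\mathsf A$ runs north over a band $\mathsf B$ that runs west. We call such a square positive. Number its crossings
\[ 1=\mathsf A_+\mathsf B_+,\qquad 2=\mathsf A_+\mathsf B_-,\qquad 3=\mathsf A_-\mathsf B_-,\qquad 4=\mathsf A_-\mathsf B_+. \]
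Their signs are $+,-,+,-$. The strands $\mathsf A_+,\mathsf A_-,\mathsf B_+,\mathsf B_-$ meet them in the orders $12$, $34$, $41$, $23$. Applying~\eqref{eq:u} and~\eqref{eq:v} twice on each strand gives the following.

\begin{lemma}\label{lem:Square}
On travelling along $\mathsf A$ through a positive square, both values of $u$ increase by $(T-1)e^{\mathsf B}$ and the values of $v$ are unchanged. On travelling along $\mathsf B$, both values of $v$ decrease by $(T-1)f^{\mathsf A}$ and the values of $u$ are unchanged. In particular, $e$ and $f$ are constant along bands. \qed
\end{lemma}

We also write $a$ for the meridian of the band at the gate $a$, lifted to the cover along a path coming from below the diagram. For distinct gates put
\[ \Gamma(a,b)=g(a_+,b_+)-g(a_+,b_-)-g(a_-,b_+)+g(a_-,b_-). \]

\begin{lemma}\label{lem:Link}
For a suitable choice of the generator $t$ of the deck group, and with a universal sign, $L(a,b)(T)=\pm(T-1)\Gamma(a,b)$.
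\end{lemma}

\begin{proof}
Use the Wirtinger presentation of the complement of $K\cup b$ with the base point below the plane, so that generators change at overpasses. Let $u=g(\cdot,b_+)-g(\cdot,b_-)$. Send the generator at a point $x$ of $K$ to the affine map $\zeta\mapsto u(x)+T(\zeta-u(x))$. For one of the two ways of orienting all these generators, the relations at the crossings of $K$ become~\eqref{eq:u}.

Send the generator of the lower arc of $b$ to a translation by $\pm1$. The two strands of the band pass over this arc in opposite directions, and with the right sign the resulting relations are the jumps of $u$ at $b_\pm$. The upper arc of $b$ passes over two opposite strands, which multiplies the translation by $T$ and by $T^{-1}$. So we have a representation.

On null-homologous loops it gives an equivariant homomorphism from the first homology of the cover, with the lifts of $b$ removed, to the translations. Over $\bbQ(t)$ that homology is spanned by the meridian of $b$, and the class of $a$ is by definition $L(a,b)$ times this meridian. Finally, $a$ is the quotient of the generators at $a_+$ and $a_-$, which is a translation by $\pm(T-1)(u(a_+)-u(a_-))$.
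\end{proof}

Now let three straight bands $\mathsf A,\mathsf B,\mathsf C$ cross a disc in the directions $0^\circ,120^\circ,240^\circ$, with $\mathsf A$ over $\mathsf B$, $\mathsf B$ over $\mathsf C$, and $\mathsf C$ over $\mathsf A$. All three squares are positive. There are two positions. In the first, $\mathsf A$ meets $\mathsf C$ before it meets $\mathsf B$, and cyclically. In the second, all three orders are reversed. Passing between them is the \emph{doubled delta move}. It preserves $\Delta$~\cite{NS}, and it is surgery on a Y-clasper whose leaves are the meridians of the three bands.

Let $\delta$ denote the value in the first position minus the value in the second. Let $\delta'$ be the same for a second, disjoint disc.

\begin{lemma}\label{lem:Local}
The move does not change $g(x,y)$ when $x,y$ lie outside its disc. Hence $\delta\delta'$ annihilates every single sum, and $\delta\delta'\theta_0$ involves only the terms $F_2(c_0,c_1)$ with one crossing in each disc.
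\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Square}, the relations that~\eqref{eq:u} imposes on the boundary of the disc do not depend on the order in which a band meets its two squares. So a solution for one position gives a solution for the other. This proves the first claim.

Make the crossings upright inside the discs, and split each $\varphi_k$ into the contributions of the pieces of the edge $k$ that lie in either disc or outside both. Every term other than those named involves only points outside one of the discs, so it cancels.
\end{proof}

For solutions $u_\nu,v_\nu$ of~\eqref{eq:u} and~\eqref{eq:v} with $T=T_\nu$, define trilinear forms
\[ U_c=(T_1^s-1)\,v_{1i}\,(T_2^sv_{2i}-v_{2j})\,u_{3j},\qquad V_c=s\,\frac{T_3^s-1}{T_2^s-1}\,u_{1j}\,(u_{2i}-u_{2j})\,v_{3i}. \]
Then $F_2(c_0,c_1)$ is obtained from $g_1(x_1,y_1)g_2(x_2,y_2)g_3(x_3,y_3)$ by applying $U_{c_0}$ in the variables $y_1,y_2,x_3$ and $V_{c_1}$ in the variables $x_1,x_2,y_3$.

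\begin{lemma}\label{lem:Det}
Fix the boundary values of the $u_\nu$ and $v_\nu$ on the disc of a doubled delta move, and sum over the crossings inside it. Then
\[ \delta\sum_cU_c=(T_1-1)(T_2-1)\det(f_1,f_2,e_3),\qquad \delta\sum_cV_c=(T_3-1)\det(e_1,e_2,f_3), \]
where $e_\nu=(e_\nu^{\mathsf A},e_\nu^{\mathsf B},e_\nu^{\mathsf C})$ and $f_\nu=(f_\nu^{\mathsf A},f_\nu^{\mathsf B},f_\nu^{\mathsf C})$.
\end{lemma}

\begin{proof}
Consider the square of $\mathsf A$ over $\mathsf B$. Let $\xi_\pm,p_\pm$ be the values of $u,v$ where $\mathsf A$ enters it, and let $\eta_\pm,q_\pm$ be their values where $\mathsf B$ enters it. Put $q'=q_--(T-1)f^{\mathsf A}$. At the crossings $1,2,3,4$ the pairs $(v_i,v_j)$ are
\[ (p_+,\ q_++(T-1)p_-),\qquad(Tp_+,\ q'),\qquad(p_-,\ q'+(T-1)p_+),\qquad(Tp_-,\ q_+), \]
and $u_j$ is $\eta_+,\eta_-,\eta_-,\eta_+$. So the four terms $U_c$ add up to
\[ (T_1-1)\Big(\eta_{3+}\big[T_2p_{1+}f_2^{\mathsf A}+f_1^{\mathsf A}(p_{2-}-q_{2+})\big]-\eta_{3-}\big[T_2p_{1-}f_2^{\mathsf A}+f_1^{\mathsf A}(p_{2+}-q'_2)\big]\Big). \]
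Let $\kappa=(T_3-1)/(T_2-1)$. At a negative crossing, $V_c=-\kappa\,u_{1j}(u_{2\ip}-u_{2j})v_{3\ip}$. So the four terms $V_c$ add up to
\[ \kappa\Big(e_1^{\mathsf B}(\xi_{2+}p_{3+}-\xi_{2-}p_{3-})-f_3^{\mathsf A}\big[\eta_{1+}\eta_{2+}-\eta_{1-}\eta_{2-}+(T_2-1)\eta_{1-}e_2^{\mathsf B}\big]\Big). \]
If we add $\lambda_\nu$ to both $p_{\nu\pm}$ and $\mu_\nu$ to both $\eta_{\nu\pm}$, these two sums increase by exactly
\begin{gather*}
(T_1-1)\left(T_2\lambda_1f_2^{\mathsf A}e_3^{\mathsf B}+\lambda_2f_1^{\mathsf A}e_3^{\mathsf B}-\mu_3f_1^{\mathsf A}f_2^{\mathsf B}\right),\\
\kappa\left(\lambda_3e_1^{\mathsf B}e_2^{\mathsf A}-T_2\mu_1e_2^{\mathsf B}f_3^{\mathsf A}-\mu_2e_1^{\mathsf B}f_3^{\mathsf A}\right).
\end{gather*}
By Lemma~\ref{lem:Square}, going from the second position to the first fixes $\xi$ and $q$ and performs this shift with $\lambda_\nu=-(T_\nu-1)f_\nu^{\mathsf C}$ and $\mu_\nu=-(T_\nu-1)e_\nu^{\mathsf C}$.

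Now sum over the cyclic permutations of $\mathsf A,\mathsf B,\mathsf C$. In the first expression, apart from the factor $T_1-1$, the even permutations receive the coefficient $(T_3-1)-T_2(T_1-1)=T_2-1$ and the odd ones receive $1-T_2$. In the second, apart from the factor $\kappa$, the even permutations receive $T_2-1$ and the odd ones receive $T_2(T_1-1)-(T_3-1)=1-T_2$.
\end{proof}

\begin{proposition}\label{prop:Second}
There is a constant $\varepsilon$ such that $\delta\delta'(\theta_0-\varepsilon Q)=0$ for all pairs of disjoint doubled delta moves. Also $\delta\delta'R=0$.
\end{proposition}

\begin{proof}
Let $a_1,a_2,a_3$ be gates on the three bands just outside the first disc, and let $b_1,b_2,b_3$ be such gates for the second. If $x$ is in one disc and $y$ in the other, $g(x,y)$ is obtained from its boundary values by solving~\eqref{eq:u} in $x$ and~\eqref{eq:v} in $y$. The boundary values are the same in all four diagrams. So by Lemma~\ref{lem:Det}, the terms with $c_0$ in the first disc and $c_1$ in the second contribute
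\[ \prod_\nu(T_\nu-1)\sum_{\pi,\pi'}\sgn(\pi\pi')\,\Gamma_1(b_{\pi'1},a_{\pi1})\,\Gamma_2(b_{\pi'2},a_{\pi2})\,\Gamma_3(a_{\pi3},b_{\pi'3}) \]
to $\delta\delta'\theta_0$. By Lemma~\ref{lem:Link} this is, up to a universal sign, the $\epsilon=-1$ half of the sum in~\eqref{eq:Split}. Exchanging the discs gives the other half.

The lifts used here are consistent with lifts of the claspers, since the ball of a move minus its three bands lifts to the cover. The leaves $a_\mu$ and $b_\nu$ are unlinked in $S^3$, so $L(a_\mu,b_\nu)(1)=0$. Hence the dumbbells in (C) vanish and $\delta\delta'Q$ equals~\eqref{eq:Split}. For the same reason~\eqref{eq:Split} vanishes at $t_3=1$.
\end{proof}

\subsection{What Two Moves Cannot See}\label{ssec:Weights}

Put $z=T-2+T^{-1}$, and define $\ell_m$ and $r_m$ by
\[ \log\Delta=\sum_{m\geq1}\frac{(-1)^{m-1}}m\,\ell_mz^m,\qquad R=\sum_{m\geq1}r_mz^m. \]
These are additive Vassiliev invariants, of orders exactly $2m$ and $2m+1$, and $\delta\delta'$ annihilates them. The converse is essentially due to Conant, Mostovoy and Stanford~\cite{CMS}. We include a proof of the version we need.

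\begin{proposition}\label{prop:Class}
An additive rational Vassiliev invariant $J$ with $\delta\delta'J=0$ for all pairs of disjoint doubled delta moves is a finite linear combination of the $\ell_m$ and $r_m$.
\end{proposition}

\begin{proof}
Let $J$ have order $k\geq2$, and let $\omega$ be its weight system on Jacobi diagrams on a line. By additivity $\omega$ is determined by its values on connected diagrams. We show that it is determined by its value on one diagram. Then a multiple of $\ell_{k/2}$ or of $r_{(k-1)/2}$ can be subtracted from $J$ to lower its order, and induction finishes the proof.

\emph{Step 1.} Take a Jacobi diagram of degree $k-4$ and six pairs of further points on the line. Attach two tripods, placing each of their six legs at the first point of a pair minus the second. We claim that $\omega$ vanishes on the result.

By STU we may start from a chord diagram. Realize it by a singular knot. Pull short arcs from the twelve points into two discs, so that each pair becomes one band of a doubled delta move. A delta move changes the Kontsevich integral by $\pm$ a tripod plus terms of higher degree, and the integral is compatible with doubling and reversing strands~\cite{LM}. So the value of $\delta\delta'J$ on this singular knot is $\pm\omega$ of our diagram.

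\emph{Step 2.} Fix a Jacobi diagram and $m$ pairs of disjoint intervals on its line. For a Jacobi diagram $S$ on $m$ strands, let $\Lambda(S)$ be the result of doubling each strand, reversing one copy, and inserting the two copies in a pair of intervals. If $S$ has two components that are not chords, STU reduces each of them to a tripod and some chords. So $\omega\Lambda(S)=0$ by Step~1.

We claim that $\omega\Lambda(S)=0$ also when $S$ is connected and of degree at least $4$. Induct on the number of trivalent vertices. Suppose some vertex carries exactly one leg, and apply STU there. The resulting diagrams are either connected, with fewer trivalent vertices, or have two components that are not chords. If there is no such vertex, some vertex carries two legs. Its trivalent neighbour carries none, since the degree exceeds $3$. Then IHX on the edge between them returns us to the first case.

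\emph{Step 3.} Permuting the legs of a connected diagram changes it by connected diagrams with more loops. Working downward in the number $l$ of loops, we may therefore ignore the order of the legs. Then two legs at one vertex give zero. So for $l\geq2$ we have a trivalent graph with $2l-2$ vertices, with legs (``hairs'') attached along its edges.

Use IHX to push the hairs off a spanning tree. Cut the $h\geq1$ edges that still carry hair, and discard the hair. This leaves a connected diagram $S$ of degree $l-1+h$. Put its legs on $2h$ separate strands. The original diagram is then $\pm\Lambda(S)$ for a suitable $\Lambda$:
\begin{itemize}
\item For an edge with at least two hairs, let the fixed diagram contain the tree formed by these hairs and the path joining them. Place a pair of intervals on the two sides of each of its two end legs. STU then reattaches $S$.
\item For an edge with one hair, interleave two pairs of intervals. This produces the commutator of two legs of $S$, which by STU is that edge.
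\end{itemize}

By Step~2, $\omega$ vanishes when $l\geq3$, unless $(l,h)=(3,1)$. In that case $S$ has two legs and four trivalent vertices. The usual triangle and bubble identities make it a multiple of a chain of two bubbles, so our diagram is a multiple of a wheel with two bubbles on its rim. Bubbles slide past hairs. With one hair the diagram vanishes by AS. With more, slide the bubbles until there is hair between them on both sides. Cutting both hairy arcs leaves two components that are not chords, so again $\omega$ vanishes.

For $l=2$, IHX reduces to theta graphs. Their hair is described by a polynomial in $x_1,x_2,x_3$ with $\sum x_\nu=0$, which we may take to be symmetric and even. Multiples of $x_1x_2x_3$ have hair on all three edges and can be cut into two tripods, so $\omega$ vanishes on them. Only powers of $\sum x_\nu^2$ remain, and they give one diagram in each odd degree. For $l=1$ there is one wheel in each even degree, and odd wheels vanish. For $l=0$ nothing survives in degree $k\geq2$.
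\end{proof}

\subsection{Finitely Many Unknowns}\label{ssec:Finite}

Let $\calR=\bbQ[[T_1-1,T_2-1]]$ and $\bbK=\bbQ(T_1,T_2)$. By Lemma~\ref{lem:Vassiliev} and Propositions~\ref{prop:Second} and~\ref{prop:Class},
\begin{equation}\label{eq:d}
d:=(T_2-1)(\theta_0-\varepsilon Q)=\sum_{m\geq1}\left(\alpha_m\ell_m+\beta_mr_m\right),
\end{equation}
where $\alpha_m,\beta_m\in\calR$ do not depend on the knot and tend to $0$ in $\calR$. We now exploit the fact that $d$ is a rational function with at most simple poles.

\begin{lemma}\label{lem:Degree}
Let $W$ be a Seifert matrix of $K$. Suppose that $p(T)$ and the entries of $p(T)(W^{\mathsf T}-TW)^{-1}$ are Laurent polynomials with exponents in $[-r,r]$. Then $(T_2-1)p_1p_2p_3\,\theta_0(K)$ is a Laurent polynomial whose exponents are bounded in terms of $r$ alone.
\end{lemma}

\begin{proof}
Draw the Seifert surface as a disc with flat bands on which traffic keeps left, so that all crossings lie in squares. Take $x,y$ outside the squares. As $y$ runs along $K$, the value $g(x,y)$ starts at $0$ and jumps by $1$ at $x$. By Lemma~\ref{lem:Square} its only other changes are by $\pm(T-1)(g(x,b_+)-g(x,b_-))$, when $y$ passes under a band with gate $b$. The same argument in the variable $x$ shows that $g(x,b_+)-g(x,b_-)$ is an integer plus an integer combination of terms $(T-1)\Gamma(a,b)$.

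By Lemma~\ref{lem:Link} and (B), $p\cdot g(x,y)$ is therefore a Laurent polynomial with bounded exponents. An edge inside a square is reached from the outside by at most two uses of the $g$-rules in each variable, so the same holds for every $p\cdot g_{\alpha\beta}$. Finally, $\theta_0$ has degree at most $1$ in each $G_\nu$.
\end{proof}

Call a family $\Phi(n)\in\calR$, $n\in\bbZ$, \emph{tame} if $\Phi(n)\prod_\nu(1+nz_\nu)$ is a Laurent polynomial whose exponents are bounded independently of $n$.

\begin{lemma}\label{lem:Tame}
Suppose $\Phi(n)=\sum_kc_kn^k$ is tame, where $c_k\to0$ in $\calR$. Then all $c_k$ lie in $\bbK$, and there are $\phi_\nu\in\bbK$ with $c_k=\sum_\nu\phi_\nu(-z_\nu)^k$ for all large $k$.
\end{lemma}

\begin{proof}
The products $\Phi(n)\prod_\nu(1+nz_\nu)$ lie in a finite-dimensional space of Laurent polynomials. On that space finitely many Taylor coefficients determine an element, and each Taylor coefficient of our product is a polynomial in $n$. So the product is a polynomial in $n$ with coefficients in $\bbK$. As the $z_\nu$ are distinct and nonzero, partial fractions give the claim.
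\end{proof}

\begin{proposition}\label{prop:Finite}
There are an integer $M$ and elements $\phi_\nu,\alpha'_m,\beta'_m\in\bbK$ such that, for all knots,
\begin{equation}\label{eq:Finite}
\theta_0-\varepsilon Q=\sum_{\nu=1}^3\phi_\nu\,\frac{T_\nu\Delta'(T_\nu)}{\Delta(T_\nu)}+\sum_{m=1}^M\left(\alpha'_m\ell_m+\beta'_mr_m\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $K_n$ be a knot with Seifert matrix $W_n=\left(\begin{smallmatrix}n&1\\0&1\end{smallmatrix}\right)$. Then $\Delta=1+nz$ and $\ell_m=n^m$. By (B), two parallel meridians of the first band have $L=\pm z/(1+nz)$. Lemma~\ref{lem:Degree} applies, with $p=1+nz$, to $K_n$, to its mirror $\bar K_n$, and to all knots with Seifert matrix $W_n\oplus W_0$ or $W_n\oplus W_n$.

Under mirror reflection $Q$ and the $r_m$ change sign, while the $\ell_m$ do not. So
\[ \sum_m\alpha_mn^m=\tfrac12(T_2-1)\left(\theta_0(K_n)+\theta_0(\bar K_n)\right) \]
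is tame, and Lemma~\ref{lem:Tame} applies to the $\alpha_m$.

For the $\beta_m$, consider two Y-claspers in the complement of the Seifert surface of $K_n\#K_{n'}$. Let $a_1,b_1$ be parallel meridians of the first band of $K_n$, let $a_2,b_2$ be the same for $K_{n'}$, and let $a_3,b_3$ form a small Hopf link. Surgery on either clasper alone is trivial. Surgery on both is a $C_3$-move on the bands, so it preserves $S^3$ and the Seifert matrix. Distinct leaves have $L=0$ except for the pairs $a_\nu,b_\nu$, and $L(a_3,b_3)=\pm1$. So the dumbbells vanish, and by (C) the surgery changes $Q$ and $R$ by
\[ \pm2\gamma\sum_{\mu\neq\nu}\frac{z_\mu z_\nu}{(1+nz_\mu)(1+n'z_\nu)}\qquad\text{and}\qquad\pm\frac{4\gamma z^2}{(1+nz)(1+n'z)} \]
respectively.

Take $n'=0$, and then $n'=n$. In both cases the change in $Q$ is tame. So is the change in $(T_2-1)\theta_0$, and hence so is the change in $d$. The $\ell_m$ do not change, so by~\eqref{eq:d} both
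\[ \sum_k\beta_{k+2}(-n)^k\qquad\text{and}\qquad\sum_k(k+1)\beta_{k+2}(-n)^k \]
are tame. By Lemma~\ref{lem:Tame}, both $\beta_{k+2}$ and $(k+1)\beta_{k+2}$ are eventually linear combinations of the three sequences $z_\nu^k$. The six sequences $z_\nu^k$ and $kz_\nu^k$ are linearly independent. Hence $\beta_k=0$ for large $k$.

Substitute into~\eqref{eq:d} and use
\[ \sum_m\ell_m(-z)^{m-1}=\frac{d}{dz}\log\Delta=\frac{T\Delta'(T)}{(T-T^{-1})\Delta(T)}. \]
This gives~\eqref{eq:Finite}, with all coefficients in $\bbK$ except possibly $\beta'_1$. Evaluating on the trefoil, which has $r_1\neq0$, shows that $\beta'_1\in\bbK$ too.
\end{proof}

\subsection{A Long Twist}\label{ssec:Twist}

So far we have used only the general shape of $F_1$. Its precise form enters now.

\begin{proposition}\label{prop:Twist}
Fix positive real numbers $T_1,T_2$ with $T_1,T_2,T_3\neq1$. On the positive $(2,N)$ torus knot, $\theta_0=N/2+O(1)$ as $N\to\infty$ through odd integers.
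\end{proposition}

\begin{proof}
Close the right strand of the positive $2$-braid with $N$ crossings. For $0\leq k<N$, the $k$th crossing has incoming edges $i=\mathsf L_k$ on the left and $j=\mathsf R_k$ on the right. Put $\sigma=1+T$, $\tau=-T$, and $\tilde w=1/(1-\tau^N)$.

By~\eqref{eq:v}, a crossing sends $(v_{\mathsf L},v_{\mathsf R})$ to $((1-T)v_{\mathsf L}+v_{\mathsf R},\,Tv_{\mathsf L})$. The eigenvectors are $\chi=(1,T)$ and $\psi=(1,-1)$, with eigenvalues $1$ and $\tau$. The unit vector at $X\in\{\mathsf L,\mathsf R\}$ is $(\chi+\eta_X\psi)/\sigma$, where $\eta_{\mathsf L}=T$ and $\eta_{\mathsf R}=-1$. For a unit source at $X_k$, the flow through the closing arc is therefore $\tilde w(T-\eta_X\tau^{N-k})$. With $m=l-k$, and with $[\,\cdot\,]$ equal to $1$ or $0$ according as its argument is true or false, we get
\begin{equation}\label{eq:TorusG}
\sigma g_{X_kY_l}=(T\tilde w+[m\geq0])\chi_Y+(\tilde w-1+[m\geq0])\eta_X\psi_Y\tau^m-\tilde w\left(T\psi_Y\tau^l+\eta_X\chi_Y\tau^{N-k}\right).
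\end{equation}

As $N\to\infty$, $\tilde w$ tends exponentially to $w=[T<1]$. Define $g^\infty$ by keeping the first two terms of~\eqref{eq:TorusG} and replacing $\tilde w$ by $w$. It is bounded and depends only on $X,Y,m$. For some $\varrho<1$ it differs from $g$ by $O(\varrho^{\min(k,N-k)}+\varrho^{\min(l,N-l)})$.

When $c_0$ is the $l$th crossing and $c_1$ is the $k$th, the bracket in $F_2$ equals exactly $\sigma_2\tau_2^m(\tilde w_2-1+[m\geq0])$. This is $O(\varrho^{|m|}+\varrho^{N-|m|})$. So replacing $g$ by $g^\infty$ changes both sums in $\theta_0$ by $O(1)$. The rotation term is $O(1)$ as well. Thus $\theta_0=N(\bar F_1+\bar F_2)+O(1)$, where $\bar F_1$ and $\bar F_2$ are as follows.

At $m=0$, with $p=T^w/\sigma$, the entries of $g^\infty$ are
\[ g_{ii}=p+w,\qquad g_{ij}=Tp,\qquad g_{ji}=p,\qquad g_{jj}=Tp+w. \]
Substitute these and $s=1$ into $F_1$. As before let $\kappa=(T_3-1)/(T_2-1)$, so that $\kappa-1=(T_1-1)T_2/(T_2-1)$. All terms containing $p_2$ cancel, and
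\begin{multline*}
\bar F_1=\tfrac12+(w_1w_3+w_2w_3-w_1w_2-w_3)\\
+\kappa p_1(w_3-w_2)+(\kappa-1)p_3(1-w_1-w_2)-\kappa(T_1-1)p_1p_3.
\end{multline*}
Since $T_3=T_1T_2$, we have $w_3\in\{w_1,w_2\}$, and so the first parenthesis vanishes. Next,
\[ \bar F_2=\frac{\kappa(T_1-1)\sigma_2}{\sigma_1\sigma_3}\,S,\qquad S=\sum_{m\in\bbZ}h_1(m)\,h_3(-m)\,\tau_2^m\,(w_2-1+[m\geq0]), \]
where $h(m)=\sigma g^\infty_{\mathsf R_k\mathsf L_l}=Tw+[m\geq0]-(w-1+[m\geq0])\tau^m$. Put $E=\sigma_2S-T_1^{w_1}T_3^{w_3}$. Then
\begin{multline}\label{eq:Rest}
\frac{\sigma_1\sigma_3}\kappa\left(\bar F_1+\bar F_2-\tfrac12\right)\\
=T_1^{w_1}\sigma_3(w_3-w_2)+(T_1-1)\left(\frac{T_2\sigma_1T_3^{w_3}}{T_3-1}(1-w_1-w_2)+E\right).
\end{multline}
There are six cases, and in each of them $S$ is a sum of at most two geometric series:
\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
(w_1,w_2,w_3)&S&E\\ \hline
(0,0,0)&-\sum_{m\geq1}T_3^{-m}&-T_2\sigma_1/(T_3-1)\\
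(1,1,1)&T_3\sum_{m\geq0}(\sigma_1\tau_2^m-T_3^m)&T_2\sigma_1T_3/(T_3-1)\\
(0,1,1)&T_3\sum_{m\geq0}\tau_2^m&0\\
(1,0,0)&-T_1\sum_{m\geq1}\tau_2^{-m}&0\\
(0,1,0)&\sum_{m\geq0}T_1^{-m}&\sigma_3/(T_1-1)\\
(1,0,1)&-T_1\sum_{m\geq1}(\sigma_3\tau_2^{-m}-T_1^m)&-T_1\sigma_3/(T_1-1)
\end{array} \]
In every row the right side of~\eqref{eq:Rest} is $0$.
\end{proof}

\subsection{The End of the Proofs}\label{ssec:End}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Evaluate~\eqref{eq:Finite} on the $(2,N)$ torus knots. Do so at a point as in Proposition~\ref{prop:Twist} where all the coefficients are defined. In~\eqref{eq:TorusQ} we have $\sum x_\nu=0$, so $\sum_{\mu\neq\nu}\sgn(x_\mu x_\nu)=-2$ and $Q=N/2+O(1)$. Thus the left side of~\eqref{eq:Finite} is $(1-\varepsilon)N/2+O(1)$.

For the right side, put $T=e^x$. We have
\[ \Delta=\frac{\cosh(Nx/2)}{\cosh(x/2)},\qquad R=\frac12\left(N\coth Nx-\coth x\right)\tanh\frac{Nx}2. \]
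So $T\Delta'/\Delta=\sgn(x)N/2+O(1)$. Also $\ell_m$ is a polynomial in $N$ of degree exactly $2m$, because no even Taylor coefficient of $\log\cosh$ of positive degree vanishes.

Likewise $r_m$ is a polynomial in $N$ of degree exactly $2m+1$. Indeed, its top term comes from $\frac N2(\coth y-1/y)\tanh(y/2)$ with $y=Nx$. Both factors are odd series with nonzero coefficients of alternating signs, so there is no cancellation in their product.

These degrees are distinct and exceed $1$. Hence all the $\alpha'_m$ and $\beta'_m$ vanish at our point, and so they vanish identically. What remains is
\[ \sum_\nu\sgn(\log T_\nu)\,\phi_\nu=1-\varepsilon. \]
Each of the six possible sign vectors occurs on an open set, so each gives an identity of rational functions. Adding the identities for two opposite sign vectors gives $\varepsilon=1$. The sign vectors span $\bbQ^3$, so all the $\phi_\nu$ vanish. Thus $\theta_0=Q$.
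\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Single}]
Clear the denominators. By Lemmas~\ref{lem:Vassiliev} and~\ref{lem:Local}, every Taylor coefficient satisfies the hypotheses of Proposition~\ref{prop:Class}. By Corollary~\ref{cor:theta}, $R=-\rho_1/\Delta^2$.
\end{proof}

\section{Some Context and Some Morals}\label{sec:Context}

The rational form of the loop expansion was conjectured by Rozansky~\cite{Ro} and established by Kricker~\cite{Kr} and by Garoufalidis and Kricker~\cite{GK}. Ohtsuki~\cite{Oh1,Oh2} studied its two-loop term in depth. The formulas for $\rho_1$ and $\theta$, their invariance, and the conjecture proved here are all due to Bar-Natan and van der Veen~\cite{BV1,BV2}. Their traffic picture builds on the random walks of~\cite{LTW}.

The closest earlier results concern one variable. Bosch~\cite{Bos} identified the first perturbed Alexander invariant with the first correction in the large-colour expansion of the coloured Jones polynomial. Murugesan~\cite{Mu} showed that $\theta$ specializes to $\rho_1$. So we do not claim part (4) of Corollary~\ref{cor:theta} as new. A genus bound for $\theta$ is put forward in~\cite{BV2}; part (3) obtains it from Ohtsuki's theorem.

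Our method also has sources. Testing the loop expansion by null surgeries is the idea of Garoufalidis and Rozansky~\cite{GR}. Naik and Stanford~\cite{NS} showed that doubled delta moves generate S-equivalence. Proposition~\ref{prop:Class} goes back to~\cite{CMS}, which extends work of Murakami and Ohtsuki~\cite{MO}. Boninger~\cite{Bon} studied growth rates of $\rho_1$ under twisting. What we add is the appearance of determinants in Lemma~\ref{lem:Det}, the rigidity in Proposition~\ref{prop:Finite}, and the evaluation in Proposition~\ref{prop:Twist}. We end with some morals.

\begin{enumerate}
\item The double sum has a geometric meaning. By Lemmas~\ref{lem:Link} and~\ref{lem:Det}, differences of the $g_{\alpha\beta}$ are equivariant linking numbers, and $F_2$ joins two trivalent vertices by three of them. This is the pattern of Lescop's cube of the equivariant linking pairing~\cite{Le}. We have not made a direct comparison with her invariant.

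\item Very little about $F_1$ matters. We used that it is local, that it has degree at most $1$ in each $G_\nu$, that it completes $F_2$ to an invariant, and that it has the right value deep inside a long twist. The same checks would identify any simpler formula with $P_K$.

\item Among single sums, the invariant of~\cite{BV1} is already the best possible. Raising the degree or adding variables gains nothing.

\item Our results stop at two loops. It is expected in~\cite{BV1} that the higher terms of the expansion are given by higher multiple sums, and we do not prove this. The splitting formula (C) holds at every loop order. An extension of our argument would need the formulas themselves, together with higher analogues of Propositions~\ref{prop:Class} and~\ref{prop:Finite}.
\end{enumerate}

\end{document}
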